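\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\myre}{\operatorname{Re}}
\newcommand{\myim}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\vs}{\vspace{6pt}}
\newcommand{\bit}{\itshape\bfseries}

\begin{document}

\title[Orbit products and invariant curves]{Orbit products and tameness of invariant curves}
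\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the tameness theorem of C.~L.~Petersen and S.~Zakeri: When a non-degenerate parabolic fixed point is perturbed non-tangentially, the perturbations of an invariant curve landing there land at repelling periodic points and converge uniformly. The proof is based on the product of the first $q$ points of an orbit, where $q$ is the period of the bifurcated cycle. A M\"obius function of this product satisfies an exact functional equation, and its logarithm is a Lyapunov function on a disk of fixed size. No normal forms, vector fields or Fatou coordinates are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simplest parabolic bifurcation can be solved by hand. For $\la$ near $1$ and $|\la| \neq 1$, the M\"obius map $g(z)=\la z/(1-z)$ fixes $0$ and $p=1-\la$, and the function $v(z)=1-p/z$ satisfies $v \circ g=v/\la$. Hence $L=\log|v|/\log|\la|$ gains one unit at each step of a backward orbit. On the other hand, if $\la \to 1$ non-tangentially, $L$ stays bounded outside any given neighborhood of $0$. A backward orbit which starts away from $0$ must therefore enter this neighborhood for good in a bounded number of steps. The purpose of this paper is to show that, with the right $v$, the same argument applies to every non-degenerate parabolic point. \vs

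Here is the setting. Let $g(z)=\la z+O(z^2)$ be holomorphic near $0$, where $\la$ is a primitive $q$th root of unity, $q \geq 1$. We assume the parabolic point $0$ is {\bit non-degenerate}, that is,
$$
f(z):=g^{\circ q}(z)=z+az^{q+1}+O(z^{q+2}) \qquad \text{with} \ a \neq 0.
$$
Let $g_n(z)=\la_n z+O(z^2)$, with $|\la_n| \neq 1$, be holomorphic maps converging uniformly to $g$ near $0$, and put $f_n:=g_n^{\circ q}$. For large $n$ the fixed points of $f_n$ near the origin are $0$ and the points of a $q$-cycle $\sO_n$ of $g_n$ (see \S \ref{cycle}), whose multiplier we call $\mu_n$. A sequence $\rho_n$ tends to $1$ {\bit non-tangentially} if $\rho_n \to 1$ and $\myim(\rho_n-1)/\myre(\rho_n-1)$ is bounded. \vs

Our main tool is the {\bit orbit product}
$$
w_n(z):=z \cdot g_n(z) \cdots g_n^{\circ (q-1)}(z).
$$
It takes one and the same value $c_n:=\prod_{p \in \sO_n} p$ at all points of $\sO_n$, so it lets us treat the cycle as a single point. Imitating the M\"obius example, we define
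$$
v_n:=1-\frac{c_n}{w_n} \qquad \text{and} \qquad L_n:=\frac{\log|v_n|}{\log|\la_n^q|}.
$$

\begin{thmx}[Uniform Lyapunov functions]\label{A}
If $\la_n^q \to 1$ non-tangentially, there is an $r>0$ with the following properties:
\begin{enumerate}
\item[(i)]
For large $n$ the function $L_n: \ov{\DD}(0,r) \to [-\infty,+\infty]$ is continuous. The set $\{ L_n=+\infty \}$ is $\{ 0 \}$ if $|\la_n|>1$ and $\sO_n$ if $|\la_n|<1$, and it consists of repelling fixed points of $f_n$.
\item[(ii)]
For each $0<s<r$ there is a $C(s)>0$ such that, for large $n$, $|L_n| \leq C(s)$ on the annulus $s \leq |z| \leq r$.
\item[(iii)]
For large $n$, $L_n(z) \geq L_n(f_n(z))+\frac{1}{2}$ whenever $z, f_n(z) \in \ov{\DD}(0,r)$.
\end{enumerate}
\end{thmx}

Now let $\ga: \, ]-\infty,0] \to \CC \sm \{ 0 \}$ be a continuous curve which is $f$-invariant and lands at $0$, so $f(\ga(t))=\ga(t+1)$ for $t \leq -1$ and $\ga(t) \to 0$ as $t \to -\infty$.\footnote{The condition that $\ga$ omits its landing point is implicit in \cite{PZ2}, where the tail of $\ga$ is placed in an open sector with vertex $0$. It cannot be dropped, as the constant curves $\ga=\ga_n=0$ show when $|\la_n|<1$.} Let $\ga_n: \, ]-\infty,0] \to \CC$ be continuous curves with $f_n(\ga_n(t))=\ga_n(t+1)$ which converge to $\ga$ uniformly on compact sets. Theorem \ref{A} leads directly to the following theorem of C.~L.~Petersen and S.~Zakeri \cite[Theorem B]{PZ2}.

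\begin{thmx}[Tameness]\label{B}
Assume that $\la_n^q \to 1$ non-tangentially or, what is the same, that $\mu_n \to 1$ non-tangentially.
\begin{enumerate}
\item[(i)]
For large $n$ the limit $\ga_n(-\infty):=\lim_{t \to -\infty} \ga_n(t)$ exists and is a repelling fixed point of $f_n$. It equals $0$ if $|\la_n|>1$ and belongs to $\sO_n$ if $|\la_n|<1$.
\item[(ii)]
The convergence $\ga_n \to \ga$ is uniform on all of $]-\infty,0]$. Consequently, the closures of the curves $\ga_n$ converge to the closure of $\ga$ in the Hausdorff metric.
\end{enumerate}
\end{thmx}

The theorem applies in particular to periodic external rays of polynomials \cite[Corollary 1.1]{PZ2}, whose limits under general perturbations can be far more complicated \cite{PZ1}. J.~Milnor had earlier treated quadratic polynomials with $\la_n^q$ real \cite{M}. The effect of such perturbations on Julia sets and their dimension was studied by C.~McMullen \cite{Mc} and by X.~Buff and Tan Lei \cite{BT}. \vs

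We know of two previous proofs of Theorem \ref{B}. Petersen and Zakeri lift the dynamics under a multi-valued primitive of the Buff form of $f_n$. They build trapping regions from closed trajectories of rotated vector fields, position them by a curvature estimate, and follow the lifted curves with a homotopy lemma. More recently, X.~Wang \cite[Theorem 1.6]{W} extended the theorem to horocyclic approach and proved a converse, using R.~Oudkerk's theory of gate structures \cite{O}. We do not recover Wang's extension. The proof of Theorem \ref{B} in \S\S \ref{op}--\ref{ic} stays in the dynamical plane and treats the cases $|\la_n|>1$ and $|\la_n|<1$ together. From complex analysis it needs only Hurwitz's theorem, the maximum principle and the Schwarz lemma; even the flower theorem is not used. \vs

The proof in \cite{PZ2} depends on a near-translation estimate for the lifted dynamics, which is the other main theorem of that paper. We do not need this estimate, but \S \ref{bf} gives a short direct proof of it as well. \vs

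\noindent
{\bf Acknowledgments.} Several ideas used here come from earlier work. Passing to a normal form and then to a M\"obius function of $z^q$ is a standard technique (see \cite{M} and \cite{Mc}), and the model $z^q/(z^q-\ve)$ for $1/v_n$ appears in the work of X.~Buff and A.~Ch\'eritat \cite{BC}. The closest ancestor of $L_n$ is T.~Ueda's modulus $|Z-b|-|b|$, where $b=1/(1-\tau)$. As T.~Kawahira shows in \cite[\S\S 2--3]{K}, in the region where it is large this modulus increases by a definite amount under maps close to $Z \mapsto \tau Z+1$, provided that $|\tau|>1$ and $\tau \to 1$ non-tangentially. A linear drift also drives the last step of the proof in \cite{PZ2}. What we add is the use of $w_n$ in place of $z^q$. This yields an exact identity, valid in the original coordinate on a full disk containing both $0$ and $\sO_n$.

\section{Orbit products and their functional equation}\label{op}

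\noindent
We keep the setting of the introduction and use these conventions:
\begin{enumerate}
\item[$\bullet$]
$\DD(p,r)$ and $\ov{\DD}(p,r)$ are the open and closed disks of center $p$ and radius $r$.
\item[$\bullet$]
A statement holds for $n \gg 1$ if it holds for all but finitely many $n$.
\item[$\bullet$]
The constants implicit in $O(\cdot)$ do not depend on $n$ or $z$.
\end{enumerate}

\subsection{The bifurcated cycle}\label{cycle}

Choose a closed disk $D$ centered at $0$ so small that, for $0 \leq j \leq q$, we have $g_n^{\circ j} \to g^{\circ j}$ uniformly near $D$, and neither $g^{\circ j}(z)$ nor $f(z)-z$ vanishes in $D \sm \{ 0 \}$. For $n \gg 1$ the functions $g_n^{\circ j}(z)/z$ have no zeros in $D$, so $w_n$ vanishes only at $0$ and $z/f_n(z)$ is holomorphic in $D$. Uniformly on $D$,
$$
w_n(z) \to w(z):=\prod_{j=0}^{q-1} g^{\circ j}(z) \qquad \text{and} \qquad 1-\frac{z}{f_n(z)} \to 1-\frac{z}{f(z)}.
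$$
Each of the two limits has a zero of order exactly $q$ at $0$ and no other zero in $D$. \vs

By Hurwitz's theorem, $1-z/f_n(z)$ has $q$ zeros in $D$ for $n \gg 1$, and they tend to $0$. None of them is $0$, since $\la_n^q \neq 1$. If $p_n$ is one of these zeros, so are the points $g_n^{\circ j}(p_n)$ for $0 \leq j<q$, and they are distinct because $g_n^{\circ j}(p_n)/p_n \to \la^j$. Thus the zeros form a single $q$-cycle $\sO_n$. The product $c_n$ of its points is non-zero and tends to $0$.

\subsection{The functional equation}

\begin{lemma}\label{key}
For $n \gg 1$ the function $v_n=1-c_n/w_n$ has a pole at $0$, simple zeros on $\sO_n$, and no other zeros or poles in $D$. It satisfies
\begin{equation}\label{fe}
v_n(g_n(z))=\big(1+c_n h_n(z)\big) \, v_n(z) \qquad \text{if} \ z, g_n(z) \in D,
\end{equation}
where the $h_n$ are holomorphic and converge uniformly on $D$ to a function $h$ with $h(0) \neq 0$. Moreover,
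\begin{equation}\label{zero}
1+c_n h_n(0)=\la_n^{-q}.
\end{equation}
\end{lemma}

\begin{proof}
Since $w_n-c_n \to w$, Hurwitz's theorem shows that $w_n-c_n$ has exactly $q$ zeros in $D$, counted with multiplicity. It vanishes at the $q$ points of $\sO_n$, so these are all its zeros and they are simple. This proves the first claim. It also shows that
$$
h_n(z):=\frac{1-z/f_n(z)}{w_n(z)-c_n}
$$
is holomorphic in $D$, because the numerator vanishes on $\sO_n$. The function $h(z):=(1-z/f(z))/w(z)$ is holomorphic in $D$ with $h(0) \neq 0$. We have $h_n \to h$ uniformly on $\partial D$, hence on $D$ by the maximum principle. Setting $z=0$ in the definition of $h_n$ gives \eqref{zero}. Finally, $w_n(g_n(z))=w_n(z) f_n(z)/z$, so
\[
v_n(g_n(z))-v_n(z)=\frac{c_n}{w_n(z)} \Big( 1-\frac{z}{f_n(z)} \Big)=c_n h_n(z) \, v_n(z). \qedhere
\]
\end{proof}

\subsection{The two multipliers}

A sequence $\rho_n \to 1$ is non-tangential precisely when $\arg(\rho_n-1)$ stays away from $\pm \pi/2$. In this case the expansion $\log|\rho_n|=\myre(\rho_n-1)+O(|\rho_n-1|^2)$ shows that, for $n \gg 1$, the number $\log|\rho_n|$ has the sign of $\myre(\rho_n-1)$ and $\rho_n-1=O(\log|\rho_n|)$.

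\begin{corollary}\label{mult}
The convergence $\la_n^q \to 1$ is non-tangential if and only if the convergence $\mu_n \to 1$ is. When this holds, $\log|\la_n|$ and $\log|\mu_n|$ have opposite signs for $n \gg 1$, and
\begin{equation}\label{nt}
c_n=O(\log|\la_n^q|).
\end{equation}
\end{corollary}

\begin{proof}
Differentiate \eqref{fe} at each $p \in \sO_n$ and multiply the results. The factors $v_n'(p) \neq 0$ cancel, leaving $\mu_n=\prod_{p \in \sO_n}(1+c_n h_n(p))$. Since $c_n \to 0$ and $h_n(p)/h_n(0) \to 1$, it follows from \eqref{zero} that
$$
\mu_n-1=(q+o(1)) \, c_n h_n(0)=-(q+o(1)) \, (\la_n^q-1).
$$
As $h_n(0) \to h(0) \neq 0$, all three claims follow from the remarks preceding the corollary.
\end{proof}

\section{Lyapunov functions and proof of Theorem \ref{A}}\label{lf}

Recall that $L_n=\log|v_n|/\log|\la_n^q|$. Parts (i) and (ii) hold for any $r>0$ with $\ov{\DD}(0,r) \subset D$. Indeed, (i) is immediate from the location of the zeros and poles of $v_n$ in Lemma \ref{key} and the statement on signs in Corollary \ref{mult}. For (ii), note that on the annulus $s \leq |z| \leq r$ we have $|w_n| \geq m$ for $n \gg 1$, where $m=m(s)>0$. Hence $\log|v_n|=O(|c_n|/m)$ there, and $L_n=O(1/m)$ by \eqref{nt}. \vs

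For (iii), the $h_n$ are uniformly bounded on $D$, so $h_n(z)-h_n(0)=O(|z|)$ by the Schwarz lemma. By \eqref{zero}, the functional equation \eqref{fe} becomes
$$
v_n(g_n(z))=\la_n^{-q} \, \big(1+O(|c_n z|)\big) \, v_n(z).
$$
Take the logarithm of the absolute value, divide by $\log|\la_n^q|$, and use \eqref{nt} to obtain
$$
L_n(g_n(z))=L_n(z)-1+O(|z|).
$$
Thus $L_n \geq L_n \circ g_n+\frac{1}{2}$ on a disk $\DD(0,r_1) \subset D$ independent of $n \gg 1$. (On $\{ 0 \} \cup \sO_n$ the two sides have the same infinite value.) Choose $r>0$ so that $g_n^{\circ j}(\ov{\DD}(0,r)) \subset \DD(0,r_1)$ for $0 \leq j<q$ and $n \gg 1$. Applying the last inequality $q$ times proves (iii). \qed

\section{Landing of curves and proof of Theorem \ref{B}}\label{ic}

\subsection{Proof of Theorem \ref{B}}\label{pfB}

The two forms of the hypothesis are equivalent by Corollary \ref{mult}. Let $r$ be given by Theorem \ref{A}. After discarding a compact interval of parameters and translating $t$, we may assume $0<|\ga(t)|<r$ for all $t \leq 0$. For $n \gg 1$ the sets $\ga_n([-1,0])$ lie in a fixed compact subset of $\DD(0,r) \sm \{ 0 \}$. By Theorem \ref{A}(ii), $L_n \geq -C_0$ on these sets for some $C_0>0$ independent of $n$. Applying Theorem \ref{A}(iii) $\lfloor |t| \rfloor$ times, we see that for $n \gg 1$ and all $t \leq 0$,
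\begin{equation}\label{drift}
\ga_n([t,0]) \subset \ov{\DD}(0,r) \quad \Longrightarrow \quad L_n(\ga_n(t)) \geq \tfrac{1}{2}(|t|-1)-C_0.
\end{equation}

Given $0<s<r$, choose $T$ so large that $\frac{1}{2}(T-1)-C_0>C(s)$ and $|\ga(t)|<s$ for $t \leq -T$. By \eqref{drift} and Theorem \ref{A}(ii), for $n \gg 1$ and all $t \leq -T$,
\begin{equation}\label{trap}
\ga_n([t,0]) \subset \ov{\DD}(0,r) \quad \Longrightarrow \quad |\ga_n(t)|<s.
\end{equation}
Since $T$ does not depend on $n$, we also have $\ga_n([-T,0]) \subset \DD(0,r)$ for $n \gg 1$. If $\ga_n$ met the circle $|z|=r$, the largest $t$ with $|\ga_n(t)|=r$ would therefore be less than $-T$ and would violate \eqref{trap}. Hence $\ga_n$ stays in $\DD(0,r)$, and the premise of \eqref{drift} and \eqref{trap} always holds. \vs

By \eqref{trap}, $|\ga_n-\ga|<2s$ on $]-\infty,-T]$ for $n \gg 1$. As $\ga_n \to \ga$ uniformly on $[-T,0]$ and $s$ is arbitrary, this proves (ii). \vs

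By \eqref{drift}, for each large $n$ we have $L_n(\ga_n(t)) \to +\infty$ as $t \to -\infty$. The accumulation set of $\ga_n$ at $-\infty$ is non-empty and connected, and by continuity of $L_n$ it lies in the finite set $\{ L_n=+\infty \}$. It is therefore a single point of this set, and Theorem \ref{A}(i) gives (i). \qed

\subsection{Two complements}

The following remarks account for a variant of the hypothesis and a refinement of the conclusion, both found in \cite{PZ2}.

\begin{remark}
Suppose, as in \cite{PZ2}, that $\ga$ lies in an open disk $U$ centered at $0$ on which $f$ is univalent and $f_n \to f$ uniformly. Then it suffices to assume $\ga_n \to \ga$ uniformly on $[-1,0]$. To see this, shrink $U$ slightly so that $f_n$ is univalent on $U$ for $n \gg 1$. If $\ga_n \to \ga$ uniformly on $[-k,0]$ for some $k \geq 1$, the curves $\sigma_n(t):=(f_n|_U)^{-1}(\ga_n(t+1))$ are defined on $I=[-k-1,-k]$ for $n \gg 1$ and converge uniformly to $\ga$ there. The set
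$$
\{ t \in I: \ga_n(t)=\sigma_n(t) \}=\{ t \in I: \ga_n(t) \in U \}
$$
is closed and open in $I$ and contains $-k$. Hence $\ga_n=\sigma_n$ on $I$, and convergence on compact sets follows by induction on $k$.
\end{remark}

\begin{remark}
When $|\la_n|<1$, the proof also tells which point of $\sO_n$ is $p_n:=\ga_n(-\infty)$. In \S \ref{pfB} take $s$ so small that $\arg(w_n(z)/z^q)$ varies by less than $\pi/4$ on $\DD(0,s)$ for $n \gg 1$. For $t \leq -T$ we have $L_n(\ga_n(t))>0$. This means $|v_n(\ga_n(t))|<1$, so $w_n(p_n)/w_n(\ga_n(t))$ has positive real part. Hence $|\arg((\ga_n(t)/p_n)^q)|<3\pi/4$, and by continuity from $t=-\infty$,
$$
|\arg(\ga_n(t)/p_n)|<\frac{3\pi}{4q} \qquad \text{for} \ t \leq -T.
$$
By \S \ref{cycle} the arguments of the points of $\sO_n$ are asymptotically $2\pi/q$ apart. Thus, for any large fixed $T$ and $n \gg 1$, $p_n$ is the point of $\sO_n$ closest in argument to $\ga(-T)$.
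\end{remark}

\section{Buff forms and the near-translation estimate}\label{bf}

This section is independent of \S\S \ref{op}--\ref{ic} and does not assume non-tangential approach. The {\bit Buff form} of $f_n$ is the meromorphic $1$-form defined near $0$ by
$$
\omega_n(z) \, dz:=\frac{f_n'(z)-1}{(f_n(z)-z) \Log f_n'(z)} \, dz.
$$
Here $\Log$ is the principal logarithm, and $(y-1)/\Log y$ is given the value $1$ at $y=1$. A {\bit lift} of a smooth path $z_t$ avoiding the fixed points of $f_n$ is its image $Z_t$ under a primitive of this form continued along the path, so $dZ_t/dt=\omega_n(z_t) \, dz_t/dt$. Writing $f_n^{-1}$ for the local inverse fixing $0$, we can state \cite[Theorem A]{PZ2} as follows.

\begin{theorem}[Near-translation]
Given $0<\ve<1$, there is an $r>0$ such that for $n \gg 1$ and every $z \in \DD(0,r)$ with $f_n(z) \neq z$, the two paths $z^{\pm}_t:=(1-t)z+t f_n^{\pm 1}(z)$, $0 \leq t \leq 1$, avoid the fixed points of $f_n$, and their lifts satisfy
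$$
|Z^{\pm}_t-(Z^{\pm}_0 \pm t)|<\ve t \qquad (0<t \leq 1).
$$
\end{theorem}

\begin{proof}
By continuity there is an $0<\eta<1$ such that
\begin{equation}\label{xy}
\left| \frac{y-1}{x \Log y}-1 \right|<\ve \qquad \text{for all} \ x,y \in \ov{\DD}(1,\eta).
\end{equation}
Take a disk $U$ centered at $0$ on which $|f_n'-1| \leq \eta$ for $n \gg 1$. Then take $r$ so small that $\DD(0,r)$ and its images under $f_n^{\pm 1}$ lie in $U$ for $n \gg 1$. The function $\De(\zeta):=f_n(\zeta)-\zeta$ is $\eta$-Lipschitz on $U$. Put $b=z$ for the sign $+$ and $b=f_n^{-1}(z)$ for the sign $-$. The point $\zeta=z_t^{\pm}$ moves along the segment $[b,f_n(b)] \subset U$ with velocity $\pm \De(b) \neq 0$, and
$$
|\De(\zeta)-\De(b)| \leq \eta \, |\zeta-b| \leq \eta \, |\De(b)|.
$$
Thus $x:=\De(\zeta)/\De(b)$ and $y:=f_n'(\zeta)$ both lie in $\ov{\DD}(1,\eta)$. In particular $\De(\zeta) \neq 0$, and
$$
\pm \frac{dZ^{\pm}_t}{dt}=\De(b) \, \omega_n(\zeta)=\frac{y-1}{x \Log y}.
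$$
Integrating over $[0,t]$ and using \eqref{xy} gives the result.
\end{proof}

\end{document}
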